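# Cut the first occurrence in its middle third: a short proof of the Cassaigne–Frid–Puzynina–Zamboni theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassaigne, Frid, Puzynina and Zamboni proved that an infinite word has factor complexity $O(n)$ if and only if each of its factors is a product of two words from a fixed language of bounded complexity. We give a self-contained proof consisting of one cutting rule and one count. It applies to every infinite word $x$ and produces a language with at most $8p_x(5n)/n+24$ words of each length $n\ge1$. In a separate section we show that the resulting exponent for words of polynomial complexity is optimal.

## 1. Introduction

Let $x=x_0x_1x_2\cdots$ be an infinite word over a finite alphabet $A$. Let $\operatorname{Fac}(x)$ be its set of factors, including the empty word. For a language $S\subseteq A^*$, put $p_S(n)=|S\cap A^n|$, and write $p_x=p_{\operatorname{Fac}(x)}$. The set of concatenations of $d$ words of $S$ is denoted by $S^d$.

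**Theorem A** (Cassaigne, Frid, Puzynina and Zamboni [1, 2, 3]). *An infinite word $x$ satisfies $p_x(n)=O(n)$ if and only if $\operatorname{Fac}(x)\subseteq S^2$ for some language $S$ with $p_S$ bounded.*

Let $d_0(x)$ be the least $d\ge1$ such that $\operatorname{Fac}(x)\subseteq S^d$ for some $S$ with $p_S$ bounded, or $\infty$ if there is none. In [2, Theorem 4.7] the theorem takes the form: $d_0(x)=2$ if and only if $p_x(n)=\Theta(n)$. We prove both forms.

### Previous proofs

The proof of Cassaigne, Frid, Puzynina and Zamboni has three stages.

1. It constructs small sets of *marker words* such that every long factor contains a marker. The number of markers is bounded either by Cassaigne's theorem on special factors [4] or by a separate covering argument [2, Proposition 4.3].
2. It classifies the occurrences of a marker as internal, initial or final, according to how the marker's period extends. Each factor is cut at a preferred occurrence of a marker of maximal order.
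3. It counts the pieces for each scale, each marker and each type of occurrence, using periodicity arguments.

If $p_x(n)\le Cn$, the general estimate [2, Corollary 5.1] gives $p_S(n)=O(C^2)$. If $p_x(n)=O(n^\alpha)$ with $\alpha\geq 1$, it gives $p_S(n)=O(n^{2\alpha-2})$.

Espinoza [5, Section 11.2] gave another proof, for minimal subshifts, as an application of his $\mathcal S$-adic structure theorem for linear complexity. These are the only proofs I know of.

### What is new

We prove the following stronger statement directly.

**Theorem B.** *For every infinite word $x$ there is a language $S\subseteq\operatorname{Fac}(x)$ such that $\operatorname{Fac}(x)\subseteq S^2$ and*
$$
p_S(n)\le \frac{8\,p_x(5n)}{n}+24\qquad\text{for all } n\ge1 .
$$

The proof uses no markers, special factors, periods or structure theory, and it has no sum over scales. Periodic and non-recurrent words need no separate treatment. Section 2 contains the whole proof of Theorems A and B. Section 3 gives further consequences and is not needed for either theorem.

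Two ingredients have precedents. Cutting at a position divisible by the highest power of $2$ is used in [1] for the Thue–Morse word, and dyadic subdivisions also appear in [5]. Counting the windows around first occurrences is a device from text compression, used by Raskhodnikova, Ron, Rubinfeld and Smith [7] and by Kociumaka, Navarro and Prezza [6]. The new step is to combine the two while confining the cut to the middle third. A piece of length $n$ can then come only from a factor of length comparable to $n$.

## 2. The proof

For integers $0\le i<j$, write $x[i,j)=x_i\cdots x_{j-1}$. Call the interval $[i,j)$ **new** if it is the first occurrence in $x$ of the word $x[i,j)$. We use two facts.

- **(N1)** There are exactly $p_x(m)$ new intervals of length $m$, one for each factor of that length.
- **(N2)** An interval containing a new interval is new, since an earlier copy of the larger word would contain an earlier copy of the smaller one.

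### Proof of Theorem B

**The cutting rule.** Let $[i,j)$ be a new interval of length $\ell\ge2$. Its middle third, the closed real interval $[\,i+\ell/3,\ j-\ell/3\,]$, contains the integer $i+\lfloor \ell/2\rfloor$. Among the integers in the middle third, choose one divisible by the highest power of $2$. Call it the *cut* $c$, and call $x[i,c)$ and $x[c,j)$ the *pieces*.

Let $S$ consist of all pieces of all new intervals, together with the factors of length at most $1$. Every factor has a first occurrence, so $\operatorname{Fac}(x)\subseteq S^2$.

**The count.** The bound holds for $n=1$, since $p_S(1)=p_x(1)\le p_x(5)$. Fix $n\ge2$, and let $h\in\{1,2,4,\dots\}$ be the power of $2$ with $n/4<h\le n/2$. Let $K$ be the set of cuts that produce a piece of length $n$. Such a piece is $x[c-n,c)$ or $x[c,c+n)$ for some $c\in K$, so $p_S(n)\le2|K|$.

Let $c\in K$, and let $I$ be a new interval, of length $\ell$, whose cut at $c$ produces a piece of length $n$. Both pieces of $I$ have length between $\ell/3$ and $2\ell/3$. This has two consequences.

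1. The middle third of $I$ has length $\ell/3\ge n/2\ge h$, so it contains a multiple of $h$. By the cutting rule, $h$ divides $c$.
2. Both pieces have length at most $2\ell/3\le 2n$, so $I\subseteq[c-2n,\ c+2n)$.

If $c\ge3n$, then each of the $h$ intervals
$$
[\,c-3n+t,\ c+2n+t\,),\qquad t=0,1,\dots,h-1,
$$
contains $I$, and is therefore new by (N2). These intervals have length $5n$. Different pairs $(c,t)$ give different intervals, because each $c$ is a multiple of $h$. By (N1), at most $p_x(5n)/h$ elements of $K$ satisfy $c\ge 3n$.

The other elements of $K$ are positive multiples of $h$ below $3n$, so there are at most $3n/h$ of them. Hence
$$
p_S(n)\le 2|K|\le \frac{2\,\bigl(p_x(5n)+3n\bigr)}{h}\le\frac{8\,p_x(5n)}{n}+24. \qquad\blacksquare
$$

### Proof of Theorem A

If $p_x(n)\le Cn$ for all $n\ge1$, Theorem B gives $\operatorname{Fac}(x)\subseteq S^2$ with $p_S\le 40C+24$. Conversely, if $\operatorname{Fac}(x)\subseteq S^2$ and $p_S\le R$, then
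$$
p_x(n)\le\sum_{m=0}^{n}p_S(m)\,p_S(n-m)\le R^2(n+1).\qquad\blacksquare
$$

For the second form, note that $d_0(x)=1$ exactly when $p_x$ is bounded. So by Theorem A, $d_0(x)=2$ exactly when $p_x$ is $O(n)$ and unbounded. By the Morse–Hedlund theorem [8], an unbounded $p_x$ satisfies $p_x(n)\ge n+1$ for all $n$. Thus $d_0(x)=2$ if and only if $p_x(n)=\Theta(n)$.

## 3. Further consequences

### 3.1. Bi-infinite words

Theorem B also holds for a bi-infinite word $z$, with the same constants. Apply it to each word $z_{-m}z_{-m+1}\cdots$ to obtain a language $S_m$. Since $A^*$ is countable, we may pass to a subsequence along which the membership of each word in $S_m$ is eventually constant. Let $S$ be the limit language.

Each $A^n$ is finite, so $p_S(n)\le 8p_z(5n)/n+24$. Each factor of $z$ lies in $S_m^2$ for all large $m$ and has only finitely many factorizations into two words, so it lies in $S^2$.

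### 3.2. The exponent is optimal

Following [2], let $\operatorname{cost}(x)$ be the infimum of the $\beta\ge0$ such that $\operatorname{Fac}(x)\subseteq S^d$ for some $d$ and some $S$ with $p_S(n)=O(n^\beta)$.

For $p_x(n)=O(n^\alpha)$ with $\alpha\ge1$, the bound in [2, Corollary 5.2] is $\operatorname{cost}(x)\le\min\{\alpha,2\alpha-2\}$. That paper leaves open whether a word of quadratic or subquadratic complexity can have positive cost (Sections 1 and 6). It also leaves open whether a word of cost zero can have $d_0=\infty$ (Section 7). Both can happen.

**Theorem C.**

1. *For each real $\alpha\ge1$, the maximum cost of an infinite word of complexity $O(n^\alpha)$ is exactly $\alpha-1$.*
2. *There is an infinite word $y$ with $p_y(n)=\Theta(n\log^2n)$, $\operatorname{cost}(y)=0$ and $d_0(y)=\infty$.*

The upper bounds on the cost come from Theorem B. The lower bounds use the following construction.

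Let $2=q_0<q_1<q_2<\cdots$ be powers of $2$ with $q_{k+1}/q_k\le B$ for some integer $B$. Note that $2^{k+1}$ divides $q_k$. Define $y=y_1y_2\cdots$ by
$$
y_i=\left(i\bmod 2,\ \left\lfloor\frac{i\bmod q_{k+1}}{q_k}\right\rfloor\right),
\qquad\text{where $k$ is the $2$-adic valuation of $i$.}
$$
This word uses at most $2B$ letters. For $n\geq 1$, put $Q(n)=q_{\lfloor\log_2n\rfloor}$.

**Lemma.**

- **(a)** *All occurrences in $y$ of a given word of length $n\ge1$ start in one residue class modulo $Q(n)$.*
- **(b)** *$p_y(n)=\Theta(Q(n))$.*
- **(c)** *If $\operatorname{Fac}(y)\subseteq S^d$ for some $d\geq 1$, then $\sum_{n\ge1}p_S(n)/Q(n)=\infty$.*

*Proof.* (a) We show by induction on $k$ that if a word of length at least $2^k$ occurs at positions $i$ and $i'$, then $i\equiv i'\pmod{q_k}$. For $k=0$, read the first coordinate of the first letter.

Now let the length be at least $2^{k+1}$. By induction, $i\equiv i'\pmod{q_k}$. Choose $0\le t<2^{k+1}$ such that $i+t$ has valuation $k$. Since $2^{k+1}$ divides $q_k$, the position $i'+t$ also has valuation $k$. These two positions are congruent modulo $q_k$ and carry the same letter. By the definition of $y$, they are congruent modulo $q_{k+1}$, and hence so are $i$ and $i'$.

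(b) By (a), $p_y(n)\ge Q(n)$. For the upper bound, an interval of length $2^k$ contains exactly one multiple of $2^k$. At any other position $j$ of the interval, $j\bmod q_k$ determines the valuation of $j$, which is less than $k$, and also determines $y_j$. A factor of length $2^k$ is therefore determined by its starting position modulo $q_k$ and one further letter. So $p_y(2^k)\le2Bq_k$, and monotonicity of $p_y$ gives $p_y(n)\le2B^2Q(n)$.

(c) Suppose the series converges. Choose integers $0=n_0<n_1<\dots<n_d$ successively so that
$$
(n_{r-1}+1)\sum_{n\ge n_r-n_{r-1}}\frac{p_S(n)}{Q(n)}<\frac1d
\qquad(1\le r\le d). \tag{1}
$$
Given $i\ge1$, write $y[i,i+n_d)=s_1\cdots s_d$ with $s_1,\dots,s_d\in S$. Let $r\ge1$ be least with $|s_1\cdots s_r|\ge n_r$. Such an $r$ exists, because $r=d$ qualifies. Then $s_r$ starts at a position $i+t$, where
$$
0\le t\le n_{r-1}\qquad\text{and}\qquad n_r-n_{r-1}\le|s_r|\le n_d .
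$$
There are finitely many triples $(r,t,s_r)$ satisfying these conditions. By (a), each triple confines $i$ to one residue class modulo $Q(|s_r|)$. These finitely many classes cover the positive integers, but by (1) their densities sum to less than $1$. This is a contradiction. $\blacksquare$

*Proof of Theorem C.* For part 1, Theorem B gives $\operatorname{cost}(x)\le\alpha-1$ whenever $p_x(n)=O(n^\alpha)$. To attain this bound, take $q_k=2^{1+\lfloor\alpha k\rfloor}$. Then $Q(n)$ and $p_y(n)$ are both $\Theta(n^\alpha)$. If $p_S(n)=O(n^\beta)$ with $\beta<\alpha-1$, the series in (c) converges, so $\operatorname{Fac}(y)$ lies in no $S^d$. Hence $\operatorname{cost}(y)=\alpha-1$.

For part 2, take $q_k=2^{k+1+\lfloor2\log_2(k+1)\rfloor}$. Then $Q(n)$ and $p_y(n)$ are both $\Theta(n\log^2n)$. Theorem B gives $\operatorname{Fac}(y)\subseteq S^2$ with $p_S(n)=O(\log^2n)$, so $\operatorname{cost}(y)=0$. The series in (c) converges for every language of bounded complexity, so $d_0(y)=\infty$. $\blacksquare$
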